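\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\e}{\varepsilon}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The deformation space for coupled K\"ahler-Einstein metrics]{Singularities of the deformation space for coupled K\"ahler-Einstein metrics}
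\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura showed that the deformations of a coupled K\"ahler-Einstein metric on a Fano manifold are the zeros of an obstruction function, and bounded its order of vanishing from below in trace-free directions.
We find the leading term of this function in every direction and determine which orders occur.
We then classify the germs of its zero set up to smooth factors: they are exactly the germs of real algebraic sets defined over $\Q$.
All of them occur arbitrarily close to ordinary K\"ahler-Einstein metrics.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Coupled K\"ahler-Einstein metrics were proposed by Hultgren-Witt Nystr\"om \cite{HW} as canonical metrics on Fano manifolds.
Unlike K\"ahler-Einstein metrics, they depend on cohomological parameters. This paper studies the set of parameters for which they exist.

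Let $X$ be a Fano manifold of dimension $n$.
We write $[\omega]=\alpha$ when the de Rham class of $\omega$ is $2\pi\alpha$.
A {\it decomposition} of length $N$ is a tuple $\ba=(\alpha_i)_{i=1}^N$ of K\"ahler classes with sum $c_1(X)$.
K\"ahler metrics $\omega_i$ with $[\omega_i]=\alpha_i$ form a {\it coupled K\"ahler-Einstein metric} if
$$\Ric(\omega_1)=\cdots=\Ric(\omega_N)=\sum_{i=1}^N\omega_i .$$
A K\"ahler-Einstein metric $\omega_{\rm KE}$ and positive numbers $\lambda_i$ with sum $1$ give the {\it trivial} solution $(\lambda_i\omega_{\rm KE})_{i=1}^N$.
Let $\cE_N(X)\subset H^2(X,\R)^N$ be the set of decompositions which admit a solution.
We call the germ of $\cE_N(X)$ at the class of a solution its {\it deformation space}.

There is an obstruction of Futaki type.
For arbitrary K\"ahler metrics $\omega_i$ in the classes $\alpha_i$, define $f_i$ by $\Ric(\omega_i)-\sum_j\omega_j=\deldel f_i$ and $\int_X(1-e^{f_i})\omega_i^n=0$.
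If a holomorphic vector field $V$ has potential $h_i$ with respect to $\omega_i$, put
\begin{equation}\label{Fut}
\Fut_{\ba}(V)=\sum_{i=1}^N\int_Xh_i(1-e^{f_i})\frac{\omega_i^n}{\int_X\omega_i^n}.
\end{equation}
This depends only on $\ba$ and $V$, so it vanishes for $\ba\in\cE_N(X)$ \cite{HW,FZ,DP}.

Much is known about existence for a given decomposition.
Hultgren \cite{Hul} showed that \eqref{Fut} is the only obstruction on toric manifolds, and gave a K\"ahler-Einstein manifold with obstructed decompositions.
Delcroix-Hultgren \cite{DH} treated horosymmetric manifolds, and Yotsutani \cite{Yot} gave further examples.
Zhang \cite{Zha} and Fujita-Hashimoto \cite{FH} related existence to coupled stability thresholds.

As for deformations, Hultgren-Witt Nystr\"om proved that a trivial solution deforms in all directions if $\Aut(X)$ is finite \cite[Theorem C]{HW}.
Nakamura \cite{Nak} treated the general case by the method of LeBrun-Simanca \cite{LS}.
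Fix a coupled K\"ahler-Einstein metric $(\theta_i)_{i=1}^N$ for $\ba$.
Let $U_0$ be the unit sphere in the space of tuples $\eta=(\eta_i)_{i=1}^N$, where $\eta_i$ is a real $\theta_i$-harmonic $(1,1)$-form and $\sum_i[\eta_i]=0$.

\begin{theorem}[{\cite[Theorem 1.2]{Nak}}]\label{Nak}
There are $\e_0>0$ and a smooth function $\cF$ on $[0,\e_0)\times U_0$ such that $\cF(t,\eta)=0$ implies $\ba+t[\eta]\in\cE_N(X)$.
Suppose that $\mathrm{tr}_{\theta_i}\eta_i=0$ for all $i$. Then $\cF(t,\eta)=O(t^2)$, and $\cF(t,\eta)=O(t^4)$ if $(\theta_i)_{i=1}^N$ is trivial.
\end{theorem}

Nakamura also computed the coefficients of $t^2$ and $t^4$ in these two cases.
Two questions remain: how $\cF$ behaves when those coefficients vanish, and what its zero set can be.
We answer the first completely, and the second up to smooth factors.

Let $G$ be the identity component of the isometry group of $\theta_1$, which is the same for all $\theta_i$, and let $\fz$ be the center of its Lie algebra.
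We identify a Killing field with the holomorphic vector field having the same potential.
For $V\in\fz$ put $|V|^2=\sum_i\int_X(u_i^V)^2d\nu$. Here $\nu$ is the common normalized volume form of the $\theta_i$, and $u_i^V$ is the $\theta_i$-potential of $V$ with mean zero.
We write $\|\cdot\|$ for the dual norm on $\fz^*$.

\begin{theorem}\label{orders}
Uniformly for $\eta\in U_0$, we have
\begin{equation}\label{square}
\cF(t,\eta)=(1+O(t))\,\bigl\|\Fut_{\ba+t[\eta]}\bigr\|^2 .
\end{equation}
Moreover the following hold, with no assumption on the traces of the $\eta_i$.
\begin{enumerate}
\item Either $\cF(t,\eta)=0$ for all small $t$, or there is an integer $1\le k\le Nn+1$ such that the leading term of $\cF(t,\eta)$ is $\|A\|^2t^{2k}$, where $At^k$ is the leading term of the rational function $t\mapsto\Fut_{\ba+t[\eta]}|_{\fz}$.
\item If $(\theta_i)_{i=1}^N$ is trivial, then $k\ge2$.
\item Every $k\ge1$ occurs, and every $k\ge2$ occurs at a trivial solution. One can take $X$ toric, $N=2$ and $\eta$ trace-free.
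\end{enumerate}
\end{theorem}

Thus no jet of $\cF$ of fixed order decides the deformation problem in all dimensions.
Our main result concerns the zero set itself.
Let $v_\kappa$ be the map on $\R^l$ whose components are all monomials of degree $\kappa$.
For odd $\kappa$ it is a homeomorphism onto its image, and an analytic embedding away from the origin.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item Let $C\subset\R^l$ be the zero set of homogeneous polynomials with rational coefficients and degrees at most $\kappa$, where $\kappa$ is odd.
Then there is a K\"ahler-Einstein Fano manifold $X$ such that, for $\lambda_1\ne\lambda_2$, the deformation space of $(\lambda_1\omega_{\rm KE},\lambda_2\omega_{\rm KE})$ is affinely isomorphic to the germ of $\R^2\times v_\kappa(C)$ at the origin.
\item Let $N\ge2$, let $Z\subset\R^l$ be the zero set of polynomials with rational coefficients, and let $z\in Z$.
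Then there is a K\"ahler-Einstein Fano manifold $X$ such that $\cE_N(X)$ has points, arbitrarily close to a trivial decomposition, at which its germ is analytically isomorphic to $(Z,z)\times(\R^{N^2-1},0)$.
\end{enumerate}
\end{theorem}

Call two germs of real analytic sets {\it stably isomorphic} if they become isomorphic after multiplication by germs of Euclidean spaces.

\begin{corollary}\label{classification}
Fix $N\ge2$. A germ is stably isomorphic to the deformation space of a coupled K\"ahler-Einstein metric of length $N$ on a Fano manifold if and only if it is stably isomorphic to the germ, at a real point, of an algebraic set defined over $\Q$.
\end{corollary}

In the language of Vakil \cite{Vak}, these deformation spaces satisfy Murphy's law.
As in his work and in that of Mn\"ev \cite{Mn}, we break a system of equations into elementary relations.
The difficulty is to make the vanishing of $\Fut$ impose exactly these relations.
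We use quadric bundles over a product $B^+\times B^-$, modelled on the $\PP^1$-bundles of Koiso-Sakane \cite{KS}.
The invariant vanishes when two volume polynomials, one for each factor, coincide.
Such a coincidence also underlies the non-symmetric K\"ahler-Einstein examples of Nill-Paffenholz \cite{NP}.
The new point is a converse: if the quadric has large dimension and the polynomials have few distinct roots, then the vanishing of $\Fut$ forces the coincidence.

In Section \ref{expansion} we prove \eqref{square} and parts (1) and (2) of Theorem \ref{orders}.
Section \ref{quadric} treats quadric bundles and proves part (3).
In Section \ref{base} we construct $B^\pm$.
Theorem \ref{main} and Corollary \ref{classification} are proved in Section \ref{sing}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The leading term of the function $\cF$}\label{expansion}

We begin with the standard description of $\Fut$ by barycenters (compare \cite{Hul,FZ}).
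Let a compact torus $K$, with Lie algebra $\mathfrak k$, act holomorphically on $X$.
Choose a linear section of $H^2_K(X,\Q)\to H^2(X,\Q)$ which sends $c_1(X)$ to the equivariant first Chern class.
It selects a moment map $\mu$ for each invariant K\"ahler form $\omega$. For $\alpha=[\omega]$ we put
$$b(\alpha)=\frac{\int_X\mu\,\omega^n}{\int_X\omega^n}\in\mathfrak k^* .$$

\begin{lemma}\label{bary}
The map $\alpha\mapsto(\alpha^n)\,b(\alpha)$ is a homogeneous polynomial of degree $n+1$ with rational coefficients, and $\Fut_\ba|_{\mathfrak k}=\sum_ib(\alpha_i)$.
\end{lemma}

\begin{proof}
The quantity $(n+1)(\alpha^n)b(\alpha)$ is the integral over $X$ of the $(n+1)$-th power of the equivariant lift of $\alpha$. This gives the first claim.
For the second, use invariant metrics in \eqref{Fut}, and use the selected moment maps $\mu_i$ as potentials.
The probability measure $\Omega=e^{f_i}\omega_i^n/\int_X\omega_i^n$ has Ricci form $\sum_j\omega_j$, so it does not depend on $i$.
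The sum $\sum_i\mu_i$ is the canonical moment map of $\Ric(\Omega)$. Its components are divergences with respect to $\Omega$.
Hence $\int_X\sum_i\mu_i\,\Omega=0$, and \eqref{Fut} reduces to $\sum_ib(\alpha_i)$.
\end{proof}

Next we recall the definition of $\cF$ from \cite[Section 2]{Nak}.
Consider the metrics $\omega_i=\theta_i+t\eta_i+\deldel\phi_i$, where the $\phi_i$ are $G$-invariant.
The linearization of $(\phi_i)_i\mapsto(1-e^{f_i})_i$ at $t=0$, $\phi_i=0$ is elliptic and self-adjoint on $L^2(\nu)^N$.
By \cite[Proposition 2.4]{Tak}, its kernel on invariant functions consists of the tuples $(u_i^V+k_i)_i$ with $V\in\fz$ and $k_i\in\R$.
We apply the implicit function theorem on the orthogonal complement of this kernel. It gives invariant metrics $\omega_i(t,\eta)$, depending smoothly on $t\eta$ and equal to $\theta_i$ at $t=0$, for which
\begin{equation}\label{IFT}
1-e^{f_i}=u_i^{W}+k_i,\qquad W=W(t,\eta)\in\fz,\quad k_i=k_i(t,\eta)\in\R .
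\end{equation}
By definition $\cF(t,\eta)=\Fut_{\ba+t[\eta]}(W)$.

The last assertion of the next proposition restates the first part of Theorem \ref{Nak}.

\begin{proposition}\label{local}
Formula \eqref{square} holds. A decomposition $\ba'$ close to $\ba$ lies in $\cE_N(X)$ if and only if $\Fut_{\ba'}|_{\fz}=0$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $\eta$, because $U_0$ is compact.
The normalized volume form of $\omega_i(t,\eta)$ is $(1+O(t))\nu$, and $1-e^{f_i}$ has mean zero for it. So \eqref{IFT} gives $k_i=O(t)|W|$.
Any $V\in\fz$ has an $\omega_i(t,\eta)$-potential of the form $u_i^V+O(t)|V|$.
Inserting these into \eqref{Fut}, we get
$$\Fut_{\ba+t[\eta]}(V)=\langle V,W\rangle+O(t)|V||W| .$$
Therefore $\|\Fut_{\ba+t[\eta]}\|=(1+O(t))|W|$ and $\cF(t,\eta)=(1+O(t))|W|^2$, which proves \eqref{square}.
If $\Fut_{\ba+t[\eta]}$ vanishes on $\fz$ and $t$ is small, then $W=0$ and $k_i=0$. Thus all $f_i$ vanish, and the $\omega_i(t,\eta)$ form a solution.
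The converse follows from the invariance of \eqref{Fut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders} (1) and (2)]
Apply Lemma \ref{bary} to the torus with Lie algebra $\fz$.
It shows that $\Fut_{\ba+t[\eta]}|_\fz$, multiplied by $\prod_i(\alpha_i+t[\eta_i])^n$, is a polynomial in $t$ of degree at most $Nn+1$. This polynomial vanishes at $t=0$, so (1) follows from \eqref{square}.

Now let $\alpha_i=\lambda_ic_1$, where $c_1=c_1(X)$. Since $b$ is homogeneous of degree one,
$$\Fut_{\ba+t[\eta]}|_\fz=t\sum_i db_{c_1}([\eta_i])+\frac{t^2}2\sum_i\frac1{\lambda_i}d^2b_{c_1}([\eta_i],[\eta_i])+O(t^3).$$
The first sum vanishes because $\sum_i[\eta_i]=0$. This proves (2).
\end{proof}

\begin{remark}
By homogeneity, $c_1$ lies in the kernel of $d^2b_{c_1}$.
So at a trivial solution the coefficient of $t^4$ in $\cF$ depends only on the trace-free parts of the $\eta_i$, and it is obtained by applying Nakamura's formula to them.
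\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Futaki type invariant for quadric bundles}\label{quadric}

Let $B^+$ and $B^-$ be K\"ahler-Einstein Fano manifolds of the same dimension $D$. Assume that $c_1(B^\pm)=IH^\pm$ for line bundles $H^\pm$ and a positive integer $I$.
Choose K\"ahler forms $\sigma^\pm$ with $[\sigma^\pm]=H^\pm$ and $\Ric(\sigma^\pm)=I\sigma^\pm$.
Let $M$ be the line bundle $H^+-H^-$ on $B^+\times B^-$, with a metric of curvature $\sigma^+-\sigma^-$.

For $m\ge1$ consider the quadric of dimension $2m-1$
$$Q=\Bigl\{z_0^2+2\sum_{k=1}^mz_kz_{-k}=0\Bigr\}\subset\PP^{2m}.$$
The maximal torus $T=(\C^*)^m$ of $SO(2m+1,\C)$ acts by $z_{\pm k}\mapsto t_k^{\pm1}z_{\pm k}$. Let $K\subset T$ be the compact torus.
Let $X\to B^+\times B^-$ be the bundle with fiber $Q$ associated with $M$ and the one-parameter subgroup $(1,2,\dots,m)$ of $T$.
The torus $T$ acts on its fibers.
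Let $\zeta$ be the class induced by $\mathcal O_Q(1)$ with its $SO(2m+1,\C)$-linearization. Then
\begin{gather*}
H^2(X,\R)=\R\zeta\oplus H^2(B^+,\R)\oplus H^2(B^-,\R),\\
c_1(X)=(2m-1)\zeta+I(H^++H^-).
\end{gather*}
We define $b$ using this linearization of $\zeta$ and the trivial linearization of classes from the base.

Every holomorphic vector field on $X$ descends to the base.
The vertical ones are the sections of the associated bundle with fiber $\mathfrak{so}(2m+1,\C)$.
No root vanishes on $(1,2,\dots,m)$, and $M^j$ has no sections for $j\ne0$.
So the vertical holomorphic vector fields are exactly those generated by $T$.

We use the usual coupling construction (see \cite{KS,AJL}).
Take a $K$-invariant metric on a linearized line bundle over $Q$, with curvature $\omega$ and moment map $\mu$.
It induces a metric on the associated line bundle over $X$, with curvature
\begin{equation}\label{coupling}
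\tilde\omega=\omega+y\,(\sigma^+-\sigma^-),\qquad y=\sum_{k=1}^mk\mu_k .
\end{equation}
Here $\omega$ is extended by zero on the horizontal spaces. The moment map of $\tilde\omega$ is again $\mu$.

\begin{proposition}\label{KE}
There is $\e(m)>0$ such that, if $I\ge4m^2$ and $D\le\e(m)I^2$, then $X$ is a Fano manifold with a $K$-invariant K\"ahler-Einstein metric.
\end{proposition}

\begin{proof}
Let $\omega_0$ be the standard K\"ahler-Einstein metric of $Q$.
For an invariant K\"ahler form $\omega_\phi=\omega_0+\deldel\phi$, let $y_\phi$ be the function in \eqref{coupling}, taken with the canonical linearization of $-K_Q$.
Then $|y_\phi|\le m(2m-1)<I/2$, and $y_\phi-y_0$ is a first order linear differential expression in $\phi$.
Put $u(y)=D\log(1-y^2/I^2)$ and consider the equation
\begin{equation}\label{soliton}
\log\frac{\omega_\phi^{2m-1}}{\omega_0^{2m-1}}+\phi+u(y_\phi)=0 .
\end{equation}

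Let $\Gamma$ be the group generated by $K$ and the involution $z_k\leftrightarrow z_{-k}$.
If $\phi$ is $\Gamma$-invariant, the involution changes the sign of $y_\phi$.
So the left side of \eqref{soliton} defines a $C^1$ map of the pair $(\phi,u)$, where $\phi\in C^{2,1/2}(Q)$ is small and $\Gamma$-invariant and $u\in C^3[-2m^2,2m^2]$ is even. It takes values in the $\Gamma$-invariant part of $C^{0,1/2}(Q)$.
Its derivative in $\phi$ at $(0,0)$ is $\Delta_{\omega_0}+1$.
By Matsushima's theorem the kernel of this operator on all functions is $\mathfrak{so}(2m+1)$, which has no nonzero $\Gamma$-invariant vector.
The $C^3$ norm of our function $u$ is at most $C(m)D/I^2$.
The implicit function theorem therefore solves \eqref{soliton} when $\e(m)$ is small, and the solution is smooth by elliptic regularity.

Now put
$$\omega_X=\tilde\omega_\phi+I(\sigma^++\sigma^-)=\omega_\phi+(I+y_\phi)\sigma^++(I-y_\phi)\sigma^- .$$
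This is a K\"ahler form. By \eqref{soliton}, its volume form is a constant multiple of $e^{-\phi}\omega_0^{2m-1}\wedge(\sigma^+)^D\wedge(\sigma^-)^D$.
The volume form $e^{-\phi}\omega_0^{2m-1}$ is a metric on $-K_Q$ with curvature $\omega_\phi$.
Hence $\Ric(\omega_X)=\tilde\omega_\phi+I(\sigma^++\sigma^-)=\omega_X$.
\end{proof}

We now compute $b$. Let $\Sigma$ be the simplex with barycentric coordinates $x_k$ for $k=\pm1,\dots,\pm m$. Let $dx$ be its uniform probability measure, and put $y(x)=\sum_kkx_k$.
For a K\"ahler class $\alpha=a(\zeta+\gamma^++\gamma^-)$ with $\gamma^\pm\in H^2(B^\pm,\R)$, define monic polynomials
\begin{equation}\label{chi}
\chi^\pm(y)=\frac{(\gamma^\pm+yH^\pm)^D}{(H^\pm)^D}.
\end{equation}
Let $w_\alpha$ be the constant multiple of $\chi^+(y)\chi^-(-y)$ with $\int_\Sigma w_\alpha(y(x))\,dx=1$. The proof below shows that this normalization is possible.

\begin{lemma}\label{formula}
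The $k$-th component of $b(\alpha)$ is $a\int_\Sigma(x_k-x_{-k})\,w_\alpha(y(x))\,dx$.
\end{lemma}

\begin{proof}
The two integrals defining $b(\alpha)$ depend only on the equivariant class, so we may represent $\zeta$ by \eqref{coupling}.
After integration over the base they become, up to a common positive factor, the integrals over $Q$ of $a\mu\,\chi^+(y)\chi^-(-y)$ and of $\chi^+(y)\chi^-(-y)$.
Forgetting $z_0$ gives an equivariant double cover $Q\to\PP^{2m-1}$. So the distributions of $\mu$ on $Q$ and on $\PP^{2m-1}$ have the same normalized moments.
On $\PP^{2m-1}$ this distribution is that of $(x_k-x_{-k})_{k=1}^m$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders} (3)]
Take $m=1$, $I=2$ and $B^\pm=(\PP^1)^k$, with $H^\pm=\sum_{j=1}^kH_j^\pm$.
Then $X=\PP(\mathcal O\oplus M)$ is a toric Fano manifold, and $y(x)$ is uniformly distributed on $[-1,1]$.
The polynomial $w_{c_1(X)}$ is even, so the Futaki invariant of the fiberwise action vanishes, and $X$ is K\"ahler-Einstein by \cite{KS}.
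The base has a semisimple automorphism group, so $\fz=\mathfrak k\cong\R$.

Let $k\ge2$. Choose distinct real numbers $r_j^+$ with sum zero.
For small $\e\neq0$ there are real numbers $r_j^-$, also with sum zero, such that $\prod_j(y+r_j^-)=\prod_j(y+r_j^+)+\e$.
Put $\xi=\sum_j(r_j^+H_j^++r_j^-H_j^-)$.
Then $\xi\cdot c_1(X)^{n-1}=0$, so the harmonic representative of $\xi$ is trace-free.
For the class $c_1(X)+t\xi$ we have $\chi^+(y)=\prod_j(y+2+tr_j^+)$ and $\chi^-=\chi^++\e t^k$.
Since $\chi^+(y)\chi^+(-y)$ is even, Lemma \ref{formula} gives
$$b(c_1(X)+t\xi)=\beta t^k+O(t^{k+1}),\qquad
\beta=\e\,\frac{\int_{-1}^1y(2+y)^kdy}{\int_{-1}^1(4-y^2)^kdy}\ne0 .$$
The invariant of the decomposition $(\lambda_1c_1(X)+t\xi,\lambda_2c_1(X)-t\xi)$ is therefore
$$\beta\bigl(\lambda_1^{1-k}+(-1)^k\lambda_2^{1-k}\bigr)t^k+O(t^{k+1}).$$
It has order exactly $k$ when $\lambda_1\ne\lambda_2$.

Let $k=1$ and $\xi=H^+-H^-$. Lemma \ref{formula} gives
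$$b\bigl(a\zeta+s(H^++H^-)+t\xi\bigr)=\frac{-2a^2t}{3s^2-3t^2-a^2}.$$
Choose a decomposition $\alpha_i=a_i\zeta+s_i(H^++H^-)$, $i=1,2$, close to a trivial one and with $s_1/a_1\ne s_2/a_2$.
It admits a solution by Proposition \ref{local}.
By symmetry $\xi\cdot\alpha_i^2=0$, and the invariant of $(\alpha_1+t\xi,\alpha_2-t\xi)$ has order exactly one.
\end{proof}

The next two lemmas will let us recover the polynomials $w_\alpha$ from the barycenters when $m$ is large.

\begin{lemma}\label{many}
Let $g$ be a real polynomial such that $\int_\Sigma x_k\,g(y(x))\,dx=0$ for $k=\pm1,\dots,\pm m$.
Then $g$ has at least $2m$ distinct real zeros.
\end{lemma}

\begin{proof}
Choose a polynomial $\Psi$ with $\Psi^{(2m)}=g$.
After subtracting a polynomial of degree less than $2m$, we may assume that $\Psi$ vanishes at the $2m$ nodes $\pm1,\dots,\pm m$.
Consider the divided difference of $\Psi$ at these nodes, with the node $k$ taken twice.
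It is a nonzero multiple of $\Psi'(k)$.
By the Hermite-Genocchi formula it is also a positive multiple of $\int_\Sigma x_k\,g(y(x))\,dx$, the factor $x_k$ arising when the two barycentric coordinates of the double node are merged.
So $\Psi'$ vanishes at all nodes. By Rolle's theorem it has $2m-1$ further zeros between them.
Applying Rolle's theorem $2m-1$ more times leaves $2m$ distinct zeros of $g$.
\end{proof}

The opposite bound comes from the division-and-differentiation argument of fewnomial theory (compare \cite{Kho,LRW}). What matters is that it does not depend on the exponent.
For $E\ge1$ define $\theta(1,E)=2E$ and $\theta(s,E)=\theta(s-1,4E)+4E+1$. This is increasing in both variables.

\begin{lemma}\label{few}
Let $P_1,\dots,P_s$ be distinct monic real polynomials and $R_1,\dots,R_s$ nonzero real polynomials, all of degree at most $E$.
If $d\ge\theta(s,E)$, then $g=\sum_jR_jP_j^d$ has at most $\theta(s,E)$ distinct real zeros. In particular $g\ne0$.
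\end{lemma}

\begin{proof}
The case $s=1$ is clear. For $s\ge2$ we have
$$\Bigl(\frac{g}{R_1P_1^d}\Bigr)'=\frac{\sum_{j\ge2}\tilde R_jP_j^{d-1}}{R_1^2P_1^{d+1}},$$
where $\tilde R_j=(R_j'R_1-R_jR_1')P_1P_j+dR_1R_j(P_j'P_1-P_jP_1')$ has degree at most $4E$.
If $\tilde R_j=0$, then $(P_j/P_1)^d$ is a constant multiple of $R_1/R_j$. This is impossible, because $(P_j/P_1)^d$ has a zero or pole of order at least $d>E$.
By induction the numerator has at most $\theta(s-1,4E)$ real zeros.
The real zeros of $R_1P_1$, of which there are at most $2E$, cut $\R$ into at most $2E+1$ intervals.
Rolle's theorem on each interval shows that $g$ has at most $2E+(2E+1)+\theta(s-1,4E)$ real zeros.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the base manifolds}\label{base}

Call $C\subset\R^l$ a {\it binomial cone} if it is defined by linear equations over $\Q$ and by equations of the form $x_ax_b=x_{a'}x_{b'}$.
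We fix such a cone, and construct $B^\pm$ so that the equation $\chi^+=\chi^-$ describes $\R\times C$.

\subsection{Elementary relations}
For $k=2,3$ define the monic polynomial
$$q(y;r_1,\dots,r_k)=\frac1{2^k-1}\sum_{j=1}^k2^{j-1}\prod_{i\ne j}(y+r_i).$$
An {\it elementary relation} among real variables $\rho_0,\dots,\rho_V$ is an identity of polynomials in $y$ of the form
\begin{equation}\label{relation}
q(y;\rho_{v_1^+},\dots,\rho_{v_k^+})=q(y;\rho_{v_1^-},\dots,\rho_{v_k^-}),
\end{equation}
where indices may repeat.

\begin{lemma}\label{encode}
There is a nonempty finite system of elementary relations whose solution set is $\R(1,\dots,1)+\varphi(C)$, where $\varphi:\R^l\to\{\rho_0=0\}$ is linear and injective.
\end{lemma}

\begin{proof}
The relations are preserved when one constant is added to all variables, so we may set $\rho_0=0$.
We start with one variable for each coordinate of $\R^l$.

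For $k=2$, relation \eqref{relation} reads $2\rho_{v_1^+}+\rho_{v_2^+}=2\rho_{v_1^-}+\rho_{v_2^-}$.
Its special cases include $\rho_v=\rho_w$, $2\rho_u=\rho_w$ and $2\rho_u+\rho_v=\rho_w$.
So we can introduce a new variable equal to half of an old one, and then a new variable equal to the sum of two old ones.
A linear equation over $\Q$ can be written as an equality of two sums of variables, so it can be imposed.
In particular we can introduce a variable equal to any rational linear form on $\R^l$. All auxiliary variables introduced in this way are linear forms on $\R^l$.

For $k=3$ we have
$$7q(y;r)=7y^2+(6r_1+5r_2+3r_3)y+\psi(r),\qquad\psi(r)=r_2r_3+2r_1r_3+4r_1r_2 .$$
The quadratic form $\psi$ is nondegenerate, and $\psi(1,1,1)\ne0$.
Hence $\psi$ is nondegenerate on the orthogonal complement of $(1,1,1)$, which is the plane $6r_1+5r_2+3r_3=0$.
Choose rational bases $\bm e_1,\bm e_2$ and $\bm e_1^*,\bm e_2^*$ of this plane which are dual with respect to $\psi$.
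Introduce six variables equal to the coordinates of
$$r^\pm=(x_a\bm e_1+x_{a'}\bm e_2)\pm(x_b\bm e_1^*-x_{b'}\bm e_2^*).$$
Then $7q(y;r^+)-7q(y;r^-)=4(x_ax_b-x_{a'}x_{b'})$. So the quadratic equations can be imposed as well.
\end{proof}

Fix such a system and number its relations $j=1,2,\dots$.
We form two disjoint finite sets $S^+$ and $S^-$ of {\it slots}. Each slot $s$ has a {\it label} $v(s)\in\{0,\dots,V\}$ and a positive integer {\it weight} $e_s$.

For the $j$-th relation \eqref{relation}, put $3^j$ disjoint {\it blocks} into each of $S^\pm$. Each such block in $S^\pm$ consists of $k$ ordered slots with labels $v_1^\pm,\dots,v_k^\pm$.
Number the blocks of both sides together by $g=0,1,2,\dots$, and give the $i$-th slot of block $g$ the weight $8^g2^{i-1}$.
These weights are distinct powers of $2$. Let $\tau$ be their sum.

For each label $v$, add one more slot with that label to each of $S^\pm$, and call it a {\it filler}.
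Choose its weight so that the slots with label $v$ on its side have total weight $2^{v+2}\tau$.
For a filler $s$, let $n_s$ be the number of block slots on its side with the same label.

\begin{lemma}\label{weights}
Distinct subsets of $S^+$ have distinct total weights, and the same holds for $S^-$.
If $A^+\subset S^+$ and $A^-\subset S^-$ have the same total weight, then $A^+\cup A^-$ is the set of all slots with labels in some subset of $\{0,\dots,V\}$.
\end{lemma}

\begin{proof}
For a set $A$ of slots on one side, let $J(A)$ be the set of labels of its fillers. The total weight of $A$ is
$$\sum_{v\in J(A)}2^{v+2}\tau+\sum_s\epsilon_se_s,\qquad\epsilon_s=1_A(s)-1_{J(A)}(v(s))\in\{-1,0,1\},$$
where $s$ runs over the block slots of that side.
The second sum has absolute value at most $\tau$, so the total weight determines $J(A)$.
Both claims now follow, since a combination of distinct powers of $2$ with coefficients in $\{-1,0,1\}$ vanishes only if all coefficients vanish.
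\end{proof}

Let $d\ge2$ be an integer. For real numbers $(r_s)_{s\in S^+\cup S^-}$ define
\begin{gather}
P^\pm(y)=\prod_{s\in S^\pm}(y+r_s)^{e_s},\notag\\
\chi^\pm(y)=\prod_{\text{fillers }s}(y+r_s)^{de_s+n_s}
\prod_{\text{blocks }g}\Bigl(q\bigl(y;(r_s)_{s\in g}\bigr)\prod_{s\in g}(y+r_s)^{de_s-1}\Bigr),\label{chiS}
\end{gather}
where the products in \eqref{chiS} are taken in $S^\pm$.
The polynomials $P^+$ and $P^-$ have the same even degree.
The polynomials $\chi^+$ and $\chi^-$ also have a common degree $D$, equal to $d\deg P^+$ plus a constant independent of $d$.
Moreover
\begin{equation}\label{highlow}
\chi^\pm=R^\pm\,(P^\pm)^{d-1},
\end{equation}
where $R^\pm$ are polynomials whose degree is independent of $d$.

\begin{lemma}\label{match}
The polynomial $P^\pm$ determines $(r_s)_{s\in S^\pm}$.
The two equalities $P^+=P^-$ and $\chi^+=\chi^-$ hold together if and only if $r_s=\rho_{v(s)}$ for all $s$, where $\rho$ is a solution of the system.
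\end{lemma}

\begin{proof}
The multiplicity of $-c$ as a root of $P^\pm$ is the total weight of $\{s\in S^\pm\mid r_s=c\}$.
So Lemma \ref{weights} gives the first claim. It also shows that $P^+=P^-$ if and only if $r_s=\rho_{v(s)}$ for some $\rho\in\R^{V+1}$.
In that case the choice of $n_s$ gives
$$\chi^\pm=(P^\pm)^d\prod_j(q_j^\pm)^{3^j},$$
where $q_j^+$ and $q_j^-$ are the two sides of the $j$-th relation.
Each $q_j^\pm$ is monic of degree at most two. By uniqueness of ternary expansions, applied to the multiplicity of each root, $\chi^+=\chi^-$ holds exactly when $q_j^+=q_j^-$ for all $j$.
\end{proof}

\subsection{Realization by K\"ahler-Einstein manifolds}
The polynomials \eqref{chiS} are volume polynomials of products of hypersurfaces and projective spaces.
We pass to double covers in order to prescribe the first Chern class and to obtain K\"ahler-Einstein metrics. For earlier uses of coverings to produce such metrics, see \cite{AGP,Der}.

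Let $(Y,\Delta)$ be a projective klt pair and $L$ an ample class. The stability threshold is
$$\delta(Y,\Delta;L)=\inf_F\frac{A_{Y,\Delta}(F)}{S_L(F)}.$$
Here $F$ runs over prime divisors over $Y$, $A_{Y,\Delta}(F)$ is the log discrepancy, and $S_L(F)$ is the expected vanishing order. We use the following results.
\begin{itemize}
\item[(a)] If $Y$ is toric and $\Delta=0$, the infimum is attained by a torus-invariant prime divisor on $Y$ \cite{BJ}.
\item[(b)] The threshold is Zariski lower semicontinuous in polarized $\Q$-Gorenstein families of klt varieties over a normal base \cite{BL}.
\item[(c)] Suppose that $Y$ is smooth, $L=-K_Y-\Delta$ and $\delta(Y,\Delta;L)>1$. Then $(Y,\Delta)$ has a weak K\"ahler-Einstein metric (\cite{BBJ}, \cite[Theorem 2.3]{Zha}), and $\Aut(Y,\Delta)$ is finite \cite{BX}.
\end{itemize}

\begin{proposition}\label{bases}
Let $I\ge1$ and $d=6I$. There are K\"ahler-Einstein Fano manifolds $B^\pm$ of dimension $D$, without nonzero holomorphic vector fields, with the following properties.
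The space $H^2(B^\pm,\R)$ has a basis of line bundles $(H_s)_{s\in S^\pm}$, and $c_1(B^\pm)=IH^\pm$ for $H^\pm=\sum_{s\in S^\pm}H_s$.
For $\gamma^\pm=\sum_{s\in S^\pm}r_sH_s$, the polynomial \eqref{chi} equals \eqref{chiS}.
\end{proposition}

\begin{proof}
Fix a side and drop the sign.
For each block $g$, take a general hypersurface of multidegree $(1,\dots,1)$ in $\prod_{s\in g}\PP^{de_s}$. For each filler $s$, take $\PP^{de_s+n_s}$.
Let $Y$ be the product of all these manifolds.
By the Lefschetz theorem the hyperplane classes $H_s$ form a basis of $H^2(Y,\R)$. In this basis all coefficients of $-K_Y$ are at least $d$.

On the hypersurface of a block, the top power of $\sum_sc_sH_s$ is a constant multiple of $\sum_s\frac{\partial}{\partial c_s}\prod_{s'}c_{s'}^{de_{s'}}$.
The weights in a block are proportional to $(1,2)$ or $(1,2,4)$. So for $c_s=y+r_s$ this expression is a constant multiple of the factor of \eqref{chiS} belonging to the block.
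Thus $Y$ has the required volume polynomial.

We claim that $\delta(Y,0;H)>d/3$.
Write $z_{s,0},z_{s,1},\dots$ for the coordinates of the projective space of the slot $s$.
Specialize the hypersurface of each block $g$ to
$$\prod_{s\in g}z_{s,0}=\prod_{s\in g}z_{s,1}.$$
This hypersurface is smooth in codimension one, hence normal, and it is toric and Gorenstein. So the resulting product $Y_0$ is toric and klt.
Each invariant prime divisor $F$ of $Y_0$ is either cut out by one coordinate, or is of the form $\{z_{s,0}=z_{s',1}=0\}$ with $s,s'$ in the same block.
The order of a monomial along $F$ is accordingly one of its exponents or the sum of two of them.

An eigenbasis of $H^0(Y_0,pH)$ is given by the monomials of multidegree $(p,\dots,p)$ in which, for every block $g$, some variable $z_{s,1}$ with $s\in g$ is absent.
Fix a choice of one absent variable in each block. Among the corresponding monomials, the average exponent of any variable is at most $p/d$.
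The overlaps between different choices are negligible as $p\to\infty$.
Hence $S_H(F)\le2/d$, and (a) gives $\delta(Y_0,0;H)\ge d/2$.
The claim follows from (b), since our hypersurfaces are general.

Put $L=-K_Y-IH$. Both $L$ and $L-H$ are very ample.
Let $\pi:B\to Y$ be the double cover branched along a smooth divisor $\Theta\in|2L|$.
Then $-K_B=\pi^*(IH)$, and $\pi^*$ is an isomorphism on $H^2(\cdot,\R)$ by the Lefschetz theorem for cyclic covers.
All intersection numbers are doubled, so \eqref{chi} is unchanged.

Since $(Y,\Theta)$ is log canonical, we have $A_{Y,\Theta/2}\ge\frac12A_{Y,0}$. Therefore
$$\delta\bigl(Y,\tfrac12\Theta;IH\bigr)\ge\frac{\delta(Y,0;H)}{2I}>\frac{d}{6I}=1 .$$
By (c) the pair $(Y,\frac12\Theta)$ has a weak K\"ahler-Einstein metric.
Its pullback is a weak K\"ahler-Einstein metric on the Fano manifold $B$, and is therefore smooth (see \cite[Section 2]{HW}).

Finally $H^0(B,\pi^*H)=H^0(Y,H)\oplus H^0(Y,H-L)$, and the second summand is zero. So $\pi$ is the morphism defined by $|\pi^*H|$.
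It follows that $\Aut_0(B)$ acts on $(Y,\Theta)$ with finite kernel, and it is trivial by (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities of the deformation space}\label{sing}

Call $\lambda=(\lambda_i)_{i=1}^N$ {\it generic} if no two disjoint nonempty sets of indices have the same sum of the $\lambda_i$. For $N=2$ this means $\lambda_1\ne\lambda_2$.
Both parts of Theorem \ref{main} follow from the next result.

\begin{theorem}\label{realize}
Let $N\ge2$ and let $C\subset\R^l$ be a binomial cone.
There are a K\"ahler-Einstein Fano manifold $X$ and an injective linear map $\iota:\R^2\times\R^l\to H^2(X,\R)$, with $c_1(X)\in\iota(\R^2\times\{0\})$, which have the following property.
For every generic $\lambda$, a decomposition $\ba$ sufficiently close to $(\lambda_ic_1(X))_{i=1}^N$ lies in $\cE_N(X)$ if and only if every $\alpha_i$ lies in $\Lambda=\iota(\R^2\times C)$.
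\end{theorem}

\begin{proof}
We choose the constants in the following order.
First fix the system and the slots of Section \ref{base}. Let $E$ bound the degrees of $P^+P^-$ and of $R^+R^-$ in \eqref{highlow}; it is independent of $d$.
Next choose $m$ with $2m>\theta(2N,E)$.
Finally choose $I$ so large that, with $d=6I$,
$$d-1\ge\theta(2N,E),\qquad I\ge4m^2,\qquad D\le\e(m)I^2 .$$
This is possible because $D$ grows linearly in $I$.

Let $X$ be the quadric bundle of Section \ref{quadric} over the manifolds of Proposition \ref{bases}.
It is a K\"ahler-Einstein Fano manifold by Proposition \ref{KE}.
The base has no holomorphic vector fields, so $\Aut_0(X)=T$ and $\fz=\mathfrak k$.
With $\varphi$ as in Lemma \ref{encode}, define
$$\iota(a,c,x)=a\zeta+c(H^++H^-)+\sum_{s\in S^+\cup S^-}\varphi(x)_{v(s)}H_s .$$
This map is injective because every label occurs.
By Proposition \ref{local} and Lemma \ref{bary}, it suffices to show that $\sum_ib(\alpha_i)=0$ if and only if all $\alpha_i$ lie in $\Lambda$.

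Write $\alpha_i=a_i(\zeta+\sum_sr_{i,s}H_s)$.
Let $P_i^\pm$, $\chi_i^\pm$ and $w_i=w_{\alpha_i}$ be the associated polynomials.
Since $\ba$ is close to $(\lambda_ic_1(X))_i$, all $a_i$ and $r_{i,s}$ are positive, and no two disjoint nonempty sets of indices have the same sum of the $a_i$.
Put $\Phi_i(y)=P_i^+(y)P_i^-(-y)$. Both $\Phi_i(y)$ and $\Phi_i(-y)$ are monic.
By \eqref{highlow}, $w_i$ is the product of $\Phi_i^{d-1}$ and a polynomial of degree at most $E$.

All roots of $P_i^\pm$ and $\chi_i^\pm$ are real and negative. For the factors $q(y;r)$ this follows from Rolle's theorem, as $q(y;r)$ divides the derivative of $\prod_j(y+r_j)^{2^{j-1}}$.
So the factors of $\Phi_i$ and $w_i$ coming from the two sides can be recovered from the signs of the roots, and Lemma \ref{match} yields two facts.
\begin{itemize}
\item[(i)] If $\Phi_i=\Phi_j$, then $\alpha_i/a_i=\alpha_j/a_j$, and hence $w_i=w_j$.
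\item[(ii)] We have $\alpha_i\in\Lambda$ if and only if both $\Phi_i$ and $w_i$ are even.
\end{itemize}

Consider the odd polynomial
\begin{equation}\label{odd}
g(y)=\sum_{i=1}^Na_iw_i(y)-\sum_{i=1}^Na_iw_i(-y).
\end{equation}
By Lemma \ref{formula} and the symmetry $x_k\leftrightarrow x_{-k}$ of $\Sigma$, the $k$-th component of $\sum_ib(\alpha_i)$ equals
$$\int_\Sigma x_k\,g(y(x))\,dx=-\int_\Sigma x_{-k}\,g(y(x))\,dx .$$
If all $\alpha_i$ lie in $\Lambda$, then $g=0$ by (ii), and so $\sum_ib(\alpha_i)=0$.

Conversely, suppose that $\sum_ib(\alpha_i)=0$.
By Lemma \ref{many}, $g$ has more than $\theta(2N,E)$ distinct real zeros.
Collect the $2N$ terms of \eqref{odd} as $g=\sum_\Phi R_\Phi\Phi^{d-1}$, where $\Phi$ runs over the distinct polynomials among the $\Phi_j(\pm y)$ and $\deg R_\Phi\le E$.
Lemma \ref{few} forces every $R_\Phi$ to vanish.

Fix $i$ and put
$$J=\{j\mid\Phi_j(y)=\Phi_i(y)\},\qquad J'=\{j\mid\Phi_j(-y)=\Phi_i(y)\}.$$
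The vanishing of $R_{\Phi_i}$ means that
\begin{equation}\label{group}
\sum_{j\in J}a_jw_j(y)=\sum_{j\in J'}a_jw_j(-y).
\end{equation}
Substituting $y=y(x)$ and integrating over $\Sigma$, we obtain $\sum_{j\in J}a_j=\sum_{j\in J'}a_j$.
Since $i\in J$, both sets are nonempty, and so they cannot be disjoint.
Hence $\Phi_i$ is even and $J=J'$.
By (i) and \eqref{group}, $w_i$ is even too. By (ii) we conclude that $\alpha_i\in\Lambda$.
\end{proof}

A binomial cone satisfies $C=-C$.
Theorem \ref{realize} therefore identifies a neighborhood of the trivial decomposition in $\cE_N(X)$, by an affine map, with a neighborhood of the origin in
\begin{equation}\label{model}
\R^{2(N-1)}\times\{(x_1,\dots,x_N)\in C^N\mid x_1+\cdots+x_N=0\},
\end{equation}
and for $N=2$ this set is $\R^2\times C$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) It suffices to check that $v_\kappa(C)$ is a binomial cone.
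Index the coordinates by the monomials of degree $\kappa$.
The cone over the Veronese variety is cut out by the equations $x_ax_b=x_{a'}x_{b'}$ for $ab=a'b'$.
Its real points are the real multiples of the vectors $v_\kappa(x)$ with $x\in\R^l$. Since $\kappa$ is odd, they form exactly $v_\kappa(\R^l)$.
Multiply each defining polynomial of $C$ by all monomials of complementary degree. The results are linear forms over $\Q$ in the new coordinates, and they cut out $v_\kappa(C)$ in $v_\kappa(\R^l)$.

(2) Homogenize the equations of $Z$ to get a cone $\hat Z\subset\R^{1+l}$.
Choose an odd $\kappa$ which is at least their degrees, and put $C_0=v_\kappa(\hat Z)$ and $\hat v(z')=v_\kappa(1,z')$.
Let $C$ be the set of real matrices of rank at most one with $N-1$ columns, all lying in $C_0$.
By (1) and the vanishing of the $2\times2$ minors, $C$ is a binomial cone. We apply Theorem \ref{realize} to it.

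Choose $u_1,\dots,u_N$ spanning $\R^{N-1}$ and with sum zero. Each $u_i$ is then nonzero, and they can be taken as small as we like.
Consider the point $x_i=\hat v(z)\otimes u_i$ of the second factor of \eqref{model}.
One coordinate of $\hat v(z')$ is $1$, and $l$ others are the coordinates of $z'$.
So every point of $C$ near $x_i$ is uniquely of the form $\hat v(z_i')\otimes u_i'$ with $z_i'\in Z$, and $(z_i',u_i')$ is given by analytic functions of the entries of the matrix.

Suppose that $\sum_i\hat v(z_i')\otimes u_i'=0$.
The row corresponding to the coordinate $1$ gives $\sum_iu_i'=0$.
The $u_i'$ still span $\R^{N-1}$, so up to scale this is the only linear relation among them.
The other rows then give $z_1'=\cdots=z_N'$.
Conversely these conditions imply $\sum_i\hat v(z_i')\otimes u_i'=0$.
So the germ of the second factor of \eqref{model} at $(x_i)_i$ is $(Z,z)\times(\R^{(N-1)^2},0)$.
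Since $2(N-1)+(N-1)^2=N^2-1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
By Proposition \ref{local} and Lemma \ref{bary}, every deformation space is a germ of the set defined by $\sum_i\alpha_i=c_1(X)$ and $\prod_j(\alpha_j^n)\cdot\sum_ib(\alpha_i)=0$.
These are polynomial equations over $\Q$.
The converse is Theorem \ref{main} (2).
\end{proof}

\begin{remark}
We have not removed the smooth factors.
In Theorem \ref{main} (1), one direction of $\R^2$ only changes $\lambda$ and is present on every K\"ahler-Einstein Fano manifold. The other rescales the base relative to the fiber, and it is present in all the bundles of Section \ref{quadric}.
In particular we do not know whether there is a K\"ahler-Einstein Fano manifold with $b_2(X)\ge2$ whose trivial solutions have only trivial deformations.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
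\begin{thebibliography}{99}

\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki manifolds, Geom. Topol. 27 (2023).

\bibitem{AGP} C. Arezzo, A. Ghigi and G. P. Pirola, Symmetries, quotients and K\"ahler-Einstein metrics, J. Reine Angew. Math. 591 (2006).

\bibitem{BBJ} R. Berman, S. Boucksom and M. Jonsson, A variational approach to the Yau-Tian-Donaldson conjecture, J. Amer. Math. Soc. 34 (2021).

\bibitem{BJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, Adv. Math. 365 (2020).

\bibitem{BL} H. Blum and Y. Liu, Openness of uniform K-stability in families of $\Q$-Fano varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{BX} H. Blum and C. Xu, Uniqueness of K-polystable degenerations of Fano varieties, Ann. of Math. 190 (2019).

\bibitem{DP} V. Datar and V. Pingali, On coupled constant scalar curvature K\"ahler metrics, J. Symplectic Geom. 18 (2020).

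\bibitem{DH} T. Delcroix and J. Hultgren, Coupled complex Monge-Amp\`ere equations on Fano horosymmetric manifolds, J. Math. Pures Appl. 153 (2021).

\bibitem{Der} R. Dervan, On K-stability of finite covers, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{FH} K. Fujita and Y. Hashimoto, On the coupled Ding stability and the Yau-Tian-Donaldson correspondence for Fano manifolds, arXiv:2412.04028.

\bibitem{FZ} A. Futaki and Y. Zhang, Coupled Sasaki-Ricci solitons, Sci. China Math. 64 (2021).

\bibitem{Hul} J. Hultgren, Coupled K\"ahler-Ricci solitons on toric Fano manifolds, Anal. PDE 12 (2019).

\bibitem{HW} J. Hultgren and D. Witt Nystr\"om, Coupled K\"ahler-Einstein metrics, Int. Math. Res. Not. (2019); arXiv:1608.07209.

\bibitem{Kho} A. G. Khovanskii, Fewnomials, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{KS} N. Koiso and Y. Sakane, Non-homogeneous K\"ahler-Einstein metrics on compact complex manifolds, in Lecture Notes in Math. 1201, Springer, 1986.

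\bibitem{LS} C. LeBrun and S. R. Simanca, Extremal K\"ahler metrics and complex deformation theory, Geom. Funct. Anal. 4 (1994).

\bibitem{LRW} T.-Y. Li, J. M. Rojas and X. Wang, Counting real connected components of trinomial curve intersections and $m$-nomial hypersurfaces, Discrete Comput. Geom. 30 (2003).

\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in Lecture Notes in Math. 1346, Springer, 1988.

\bibitem{Nak} S. Nakamura, Deformation for coupled K\"ahler-Einstein metrics, J. Math. Soc. Japan 73 (2021); arXiv:2003.02410.

\bibitem{NP} B. Nill and A. Paffenholz, Examples of K\"ahler-Einstein toric Fano manifolds associated to non-symmetric reflexive polytopes, Beitr. Algebra Geom. 52 (2011).

\bibitem{Tak} R. Takahashi, Geometric quantization of coupled K\"ahler-Einstein metrics, Anal. PDE 14 (2021).

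\bibitem{Vak} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006).

\bibitem{Yot} N. Yotsutani, Families of projective bundles that admit coupled K\"ahler-Einstein metrics but no K\"ahler-Einstein metrics, arXiv:2602.20488.

\bibitem{Zha} K. Zhang, A quantization proof of the uniform Yau-Tian-Donaldson conjecture, J. Eur. Math. Soc. 26 (2024); arXiv:2102.02438.

\end{thebibliography}

\end{document}
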